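\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,amsthm,stmaryrd,enumitem}
\usepackage[square,authoryear]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclarePairedDelimiter{\intset}{\llbracket}{\rrbracket}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\deq}{\coloneqq}
\newcommand{\ks}{k^{\star}}
\newcommand{\ds}{d^{\star}}
\newcommand{\ls}{\ell^{\star}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
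\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{The optimal delay in online detection of a\\ high-dimensional covariance change}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online detection of a change from an unknown $p\times p$ covariance matrix $\Sigma_0$ to an unknown $\Sigma_1$, when $p$ may be comparable to the size $n$ of the historical sample. Bao, Cheong, Li and Qiu obtained a delay of order $\log n$ if the mean eigenvalue of $\Sigma_0^{-1}\Sigma_1$ stays away from one, and of order $\sqrt n$ for a late change that only spreads the eigenvalues. We give a procedure, based on short-window Fisher matrices, that reduces these delays to two observations and to order $\sqrt{\log n}$, respectively. Its false alarm probability is controlled in finite samples over an infinite horizon. The $\sqrt{\log n}$ bound has an explicit constant and needs only a moment of order greater than two. For Gaussian data and trace-preserving changes we find the limiting law of the delay, a rounded normal law with bounded variance. We also prove that no procedure improves on this law in the minimax sense, outside a vanishing fraction of change locations.
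\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A monitoring procedure has to balance false alarms against the number of observations it needs after a change. For known distributions the best balance is classical \citep{Page,Lorden,Lai}. We consider the case where the monitored parameter is an unknown covariance matrix, too large to be estimated consistently. We observe $p$-dimensional vectors $y_1,y_2,\ldots$, of which the first $n$ are known to be stable, and test
\[
H_0:\ y_t=\Sigma_0^{1/2}x_t\ \ \forall t\ge1
\qquad\text{vs}\qquad
H_1:\ y_t=\begin{cases}\Sigma_0^{1/2}x_t,& t\le \ks,\\ \Sigma_1^{1/2}x_t,& t>\ks.\end{cases}
\]
The $x_t$ have independent standardized entries, and $\Sigma_0$, $\Sigma_1$ and $\ks\ge n$ are unknown. As in \citet{Chu}, the probability of ever stopping under $H_0$ must not exceed a level $\alpha\in(0,1)$.

For the offline problem, see \citet{WYR}, \citet{Ryan} and \citet{DD}. In the online setting, \citet{Avanesov} use window statistics calibrated by the bootstrap. \citet{LiLi} use a $U$-statistic and bound its expected delay in terms of the window length and the threshold. \citet{Moen} obtains a delay of order $p\vee\log \ks$ for changes of fixed size in operator norm. \citet{Cadirci} monitor spectral divergences and prove consistency for fixed $p$. Outside the covariance problem, short windows are used to reduce delays by \citet{Bastian}, and distribution-free rules with optimal delay are studied by \citet{BR}.

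The closest work is that of \citet{BCLQ}, who accumulate the increments of a linear spectral statistic of a growing Fisher matrix. Let $\tau_j$ be the limit of $p^{-1}\Tr(\Sigma_0^{-1}\Sigma_1)^j$. They assume $p\asymp n$, $\ks=O(n)$, more than four moments, and a nondegeneracy condition on the test function. Their detection delay theorem then gives a delay of order $\log n$ if $\tau_1\ne1$. If $\tau_1=1\ne\tau_2$, it gives order $\sqrt n$ when $\ks-n\asymp n$, and a slightly smaller power of $n$ for earlier changes.

In this work, we determine the optimal delay for these alternatives. Under the same assumptions on the data, our procedure stops within two observations if $\tau_1\neq1$. If $\tau_1=1\ne\tau_2$, it needs, to first order, at most
\begin{equation}\label{eq:intro}
2\sqrt{\frac{\log(\ks-n)}{r-1-\log r}}\quad\text{observations},\qquad r=1+\Bigl(1-\frac{p}{\ks}\Bigr)(\tau_2-1).
\end{equation}
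The constant is minimax optimal. For Gaussian data our upper and lower bounds also agree on the distribution of the $O(1)$ fluctuation around \eqref{eq:intro}. The factor $1-p/\ks$ is due to $\Sigma_0$ being unknown.

The idea behind \eqref{eq:intro} is as follows. Whiten the last $\ell$ observations by the sample covariance matrix of the others, and form their Gram matrix. Its standardized entries resemble independent normal variables, with variance $1$ before the change and $r$ after it. Thus $\ell$ observations carry information of order $\ell^2$, which has to exceed $\log(\ks-n)$. Statistics built from squared inner products are familiar in offline testing \citep{CZZ,CaiMa}. We calibrate ours by Monte Carlo permutation tests \citep{Dwass}; permutation calibration was shown to preserve the first-order power of scans by \citet{ACTW}.

Two difficulties arise. First, the upper bound needs Gaussian tail estimates at probability about $1/n$, for data that may lack a third moment. We obtain them from a multiplicative form of the counting lemma for quasirandom graphs \citep{CGW,Lovasz}, which needs only a bivariate normal approximation. Second, the lower bound must cover procedures that are not invariant under linear maps. We use a diffuse triangular prior for $\Sigma_0$, in the spirit of the Hunt--Stein theorem \citep{Kiefer}, together with a factor model for the change whose variance profile is matched to this prior.

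Section \ref{sec:main} states the results. Sections \ref{sec:level}--\ref{sec:lower} prove the theorems, Sections \ref{sec:trace} and \ref{sec:count} prove the main lemmas, and the Appendix collects auxiliary results.

We write $\intset{i,j}\deq\mathbb Z\cap[i,j]$ and $\intset{k}\deq\intset{1,k}$. The spectral, Frobenius and Euclidean norms are $\|\cdot\|$, $\|\cdot\|_F$ and $|\cdot|$. The sum of the supremum norm and the Lipschitz constant of $\varphi$ is $\|\varphi\|_{\rm BL}$. The variable $\xi$ is standard normal, with distribution function $\Phi$. Limits are taken as $n\to\infty$, and constants in $\lesssim$, $\asymp$ and $O(\cdot)$ do not depend on $n$. The letter $\epsilon$ denotes a positive constant that may decrease from line to line.

\section{Main Results}\label{sec:main}

\subsection{Short-window Fisher matrices}

Put $\Sigma\deq\Sigma_0^{-1/2}\Sigma_1\Sigma_0^{-1/2}$ and $\tau_{j,n}\deq p^{-1}\Tr\Sigma^j$.

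\begin{assumption}[Data]\label{A}
The matrices $\Sigma_0,\Sigma_1$ are positive definite. The entries $x_{tj}$ of the vectors $x_t$ are i.i.d.\ with a fixed law of mean zero and variance one, and $\E|x_{11}|^{2+2\delta}<\infty$ for some $\delta\in(0,1]$.
\end{assumption}

\begin{assumption}[Dimension and change point]\label{B}
We have $p\to\infty$. For some fixed $\kappa\in(0,1/2)$ and $a>0$, we have $c\deq p/\ks\le1-\kappa$ and $0\le\ks-n=O(p^a)$.
\end{assumption}

\begin{assumption}[Size of the change]\label{C}
The limits $\tau_j=\lim\tau_{j,n}$, $j=1,2$, exist and are finite, and either \textup{(I)} $\tau_1\ne1$, or \textup{(II)} $\tau_1=1<\tau_2$.
\end{assumption}

Since $\tau_2\ge\tau_1^2$, Assumption \ref{C} allows every pair of limits except $(1,1)$. The assumptions of \citet{BCLQ} imply Assumptions \ref{A}--\ref{C} with $\delta=a=1$.

At time $k$, take a set $S\subset\intset{k}$ of size $\ell$, and let $m=k-\ell$. For $i,j\in S$ define
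\[
\hat\Sigma_S\deq\frac1m\sum_{t\in\intset{k}\setminus S}y_ty_t^\top,\qquad
G_{ij}\deq\frac{1-p/m}{p}\,y_i^\top\hat\Sigma_S^{-1}y_j,\qquad
R_{ij}\deq\sqrt{\frac{p(1-p/m)}{1+\mathbf 1_{i=j}}}\,(G_{ij}-\mathbf 1_{i=j}).
\]
Up to a scalar, $G=G(S)$ is the $\ell\times\ell$ companion of the Fisher matrix that compares $S$ with its complement. With $\psi(x)\deq x^2\wedge\sqrt\ell$, our statistics are
\[
U_1(S)\deq\min_{i\in S}G_{ii},\quad U_2(S)\deq-\max_{i\in S}G_{ii},\quad
U_3(S)\deq\sum_{i<j}\psi(R_{ij}),\quad U_4(S)\deq\sum_{i\le j}\psi(R_{ij}).
\]
All four are set to $-\infty$ if $m\le p$ or $\hat\Sigma_S$ is singular. They do not change when all observations are multiplied by one invertible matrix. Without the clipping in $\psi$, $U_4$ would be a multiple of the linear spectral statistic $\Tr(G-I)^2$.

\subsection{Online change point detection procedure}

At each time $k=n+i$, $i\ge1$, do the following for every integer $1\le\ell\le i\wedge\log k$.
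\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=18mm]
\item Draw independent uniform subsets $S_1,\ldots,S_B$ of $\intset k$ of size $\ell$, where
\[
B=B_{i,\ell}\deq\bigl\lceil4\alpha^{-1}\ell(\ell+1)(i+3)\log^2(i+3)\bigr\rceil.
\]
\item Let $S_0\deq\intset{k-\ell+1,k}$. Raise an alarm if $U_\nu(S_0)>\max_{1\le b\le B}U_\nu(S_b)$ for some $\nu\in\intset4$.
\end{enumerate}
Let $\hat k$ be the time of the first alarm, and let $\ds\deq\hat k-\ks$ be the delay. The only input is $\alpha$.

\begin{theorem}[False alarm probability]\label{thm:level}
For all $n$ and $p$ and every exchangeable sequence $\{y_t\}$, we have $\Prob(\hat k<\infty)\le\alpha$.
\end{theorem}

The proof is given in Section \ref{sec:level}. In particular, $\Prob(\ds>0)\ge1-\alpha$ under $H_1$. To describe the delay under (II), put
\begin{gather}
r\deq(1-c)\tau_{2,n}+c\,\tau_{1,n}^2,\qquad L\deq\log(1+\ks-n),\qquad K\deq\tfrac12(r-1-\log r),\notag\\
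\ls\deq\sqrt{2L/K},\qquad\sigma\deq\frac{r-1}{2K},\qquad F_n(\ell)\deq\Phi\Bigl(\frac{\ell+\frac12-\ls}{\sigma}\Bigr).\label{eq:F}
\end{gather}
Under (II), each of $r-1$, $K$ and $\sigma$ is of order one. On the integers, $F_n$ is the distribution function of the integer nearest to $\ls+\sigma\xi$.

\begin{theorem}[Detection delay]\label{thm:delay}
Suppose that Assumptions \ref{A}--\ref{C} hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Under \textup{(I)}, $\Prob(\ds\le\lfloor a/\delta\rfloor+1\mid\ds>0)\to1$. In particular, the bound is $2$ if $\ks-n=O(p)$ and the entries have more than three moments.
\item Under \textup{(II)}, for every $\eta>0$ and every sequence $\omega_n\to\infty$,
\[
\Prob\bigl(\ds\le(1+\eta)\ls+\omega_n\mid\ds>0\bigr)\to1.
\]
\item Under \textup{(II)}, suppose also that $\ks-n\to\infty$ and $\|\Sigma\|\le p^{1/2-\kappa}$. Then, uniformly over integers $\ell\ge1$,
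\[
\Prob(\ds\le\ell\mid\ds>0)\ge F_n(\ell-1)-o(1).
\]
For Gaussian data, $F_n(\ell-1)$ can be replaced by $F_n(\ell)$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec:upper}. The norm condition in (iii) is mild, because Assumption \ref{C} already gives $\|\Sigma\|=O(p^{1/2})$.

\subsection{Optimality}

Let the data be Gaussian. A \emph{rule of level $\alpha$} is a possibly randomized stopping time $\tilde k>n$ with $\Prob_{H_0}(\tilde k<\infty)\le\alpha$ whenever $\|\Sigma_0\|\le1$. It is \emph{invariant} if it is unchanged under $y_t\mapsto Ty_t$ for every invertible $T$. Our rule is invariant, and so is any rule that depends only on eigenvalues of Fisher matrices. Define
\[
\mathcal C(\tau,\Lambda)\deq\bigl\{(\Sigma_0,\Sigma_1):\ \|\Sigma_0\|\le1,\ \tau_{1,n}=1,\ \tau_{2,n}=\tau,\ \|\Sigma\|\le\Lambda\bigr\}.
\]
A rule may spend its whole level near one prescribed time, so a lower bound has to allow some exceptional change points.

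\begin{theorem}[Lower bound]\label{thm:lower}
Let $p,J\to\infty$ with $J=O(p^a)$ and $p\le(1-\kappa)(n+J)$, and let $\tau=\tau(n)$ converge to a limit in $(1,\infty)$. There is a constant $\Lambda_0$, depending only on $\kappa$ and this limit, with the following property. For any rules $\tilde k$ of level $\alpha$, there are sets $\mathcal K$ containing all but at most $J/\log J$ points of $\intset{n+J,n+2J}$ such that, uniformly in $\ks\in\mathcal K$ and integers $\ell\ge1$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\displaystyle\inf_{\mathcal C(\tau,\Lambda_0)}\Prob(\tilde k\le\ks+\ell\mid\tilde k>\ks)\le F_n(\ell)+o(1)$;
\item if $\tilde k$ is invariant, then $\displaystyle\sup_{\mathcal C(\tau,p^{1/2-\kappa})}\Prob(\tilde k\le\ks+\ell\mid\tilde k>\ks)\le F_n(\ell)+o(1)$.
\end{enumerate}
If $\Sigma_0=I$ is known, so that both the level condition and the infimum are restricted to $\Sigma_0=I$, then \textup{(i)} holds with $r$ replaced by $\tau$ in the definition of $F_n$.
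\end{theorem}

\begin{corollary}[Limiting law of the delay]\label{cor}
In the setting of Theorem \ref{thm:delay}\textup{(iii)}, suppose that the data are Gaussian and $\tau_{1,n}=1$. Then
\[
\sup_{\ell\in\mathbb N}\bigl|\Prob(\ds\le\ell\mid\ds>0)-F_n(\ell)\bigr|\to0.
\]
\end{corollary}

Both results are proved in Section \ref{sec:lower}. Thus $F_n$ is the minimax delay distribution for Gaussian data, and $\hat k$ attains it without knowing $\tau_2$ or $\ks$. For any other law in Assumption \ref{A}, the delay of $\hat k$ is asymptotically at most one observation longer. The order $\sqrt{\log(\ks-n)}$ cannot be improved even if $\Sigma_0$ is known. We do not claim optimality at each individual non-Gaussian law. Like \citet{BCLQ}, we do not treat vanishing changes, for which $\tau_1=\tau_2=1$.

\begin{remark}[One observation or two]
Consider case (I) under the assumptions of \citet{BCLQ}. For small $\alpha$, the bound $2$ is optimal among rules that have level $\alpha$ for all i.i.d.\ sequences. Indeed, let $q_k$ be the probability of stopping at $k+1$ when $\ks=k$. Apply the rule to i.i.d.\ data from the mixture of the two laws in which the post-change law has weight $1/(2n)$. For $n\le k<2n$ it stops at $k+1$ with probability at least $q_k/(2en)$. So the average of these $q_k$ is at most $2e\alpha$.

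If an asymptotic level within the model is enough, delay $1$ is attainable. Add an alarm at any $k\le n\log n$ with $|G_{kk}(\{k\})-1|>1/\log p$. Under $H_0$, apply Lemma \ref{lem:trace}(a) on a geometric grid of sample sizes with ratio $1+\log^{-2}p$, and use that $\Tr(\sum_{t\le m}x_tx_t^\top)^{-1}$ decreases in $m$. With probability tending to one, the conditional means of all these $G_{kk}$ are then $1+O(\log^{-2}p)$. If $\E|x_{11}|^{2q}<\infty$ with $q>2$, then $\E|x^\top Hx-\Tr H|^q\lesssim\|H\|_F^q$ \citep[Lemma B.26]{BS}. With Lemma \ref{lem:smin}, the added false alarm probability is $O(np^{-q/2}\log^{q+1}n)+o(1)=o(1)$. Under (I), the added alarm is raised at $\ks+1$ by \eqref{eq:diag}.
\end{remark}

\begin{remark}[The condition $p<\ks$]
Let $\ks<k<p$, and let $\Omega=\diag(I_k,\Omega_2)$ with $\Omega_2$ any positive definite matrix. Take $y_t=Tz_t$, where the covariance of the Gaussian vectors $z_t$ changes from $I$ to $\Omega$, and $T=\bigl(\begin{smallmatrix}I_k&0\\ \beta&I\end{smallmatrix}\bigr)$, with i.i.d.\ $N(0,\lambda)$ entries in $\beta$. The first $k$ observations form two blocks $Z_1$ and $\beta Z_1+Z_2$, where $Z_1$ is square and invertible. As $\lambda\to\infty$, their laws with and without the change merge in total variation. After rescaling $T$, it follows that every rule of level $\alpha$ has $\inf_T\Prob(\tilde k\le k)\le\alpha$. Hence, if $p\ge(1+\kappa)\ks$, the worst-case delay is at least of order $p$.
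\end{remark}

\section{Proof of Theorem \ref{thm:level}}\label{sec:level}

Fix $k$, $\ell$ and $\nu$, and let $\pi$ be an independent uniform permutation of $\intset k$. By exchangeability, $(U_\nu(S_b))_{b=0}^B$ has the law of $(U_\nu(\pi S_b))_{b=0}^B$. The sets $\pi S_0,\ldots,\pi S_B$ are i.i.d.\ and independent of the data. So the coordinate $b=0$ is the strict maximum with probability at most $1/(B+1)$. Summing over $\nu$ and $\ell$ gives
\begin{equation}\label{eq:spend}
\Prob(\hat k=n+i)\le\frac{\alpha}{(i+3)\log^2(i+3)}.
\end{equation}
The sum over $i\ge1$ is at most $\alpha/\log3<\alpha$. \qed

\section{Proof of Theorem \ref{thm:delay}}\label{sec:upper}

We use three lemmas, proved in Sections \ref{sec:trace} and \ref{sec:count}. In them, $x,x',x_1,x_2,\ldots$ are independent vectors as in Assumption \ref{A}.

\begin{lemma}[Traces]\label{lem:trace}
Let $c=p/m\le1-\kappa$ and $A=(m^{-1}\sum_{t\le m}x_tx_t^\top)^{-1}$. For deterministic $H\succeq0$, put $\mathsf q(H)\deq(1-c)\Tr H^2+(\Tr H)^2/m$. With probability $1-O(p^{-\epsilon})$:
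\begin{enumerate}[label=\textup{(\alph*)}]
\item $|(1-c)\Tr AH-\Tr H|\le p^{-\epsilon}\Tr H$;
\item $|(1-c)^3\Tr(AH)^2-\mathsf q(H)|\le p^{1-\epsilon}\|H\|^2$;
\item if $\Tr H^2\lesssim p$, then $(1-c)^3\Tr(AH)^2\ge\mathsf q(H)-O(p^{1-\epsilon})$.
\end{enumerate}
\end{lemma}

For a kernel $W$, let $\|W\|_\square$ be the supremum of $|\E W(x,x')f(x)g(x')|$ over measurable complex functions $f,g$ bounded by one.

\begin{lemma}[Quasirandomness]\label{lem:cut}
Let $D$ be deterministic and symmetric, with $v\deq p^{-1}\Tr D^2\lesssim1$ and $\|D\|\lesssim p^{1/2-\kappa}$. For $\varphi:\mathbb R\to\mathbb C$, put $W(x,x')=\varphi(x^\top Dx'/\sqrt p)$ and $w=\E\varphi(\sqrt v\,\xi)$. Then
\[
\|W-w\|_\square\lesssim p^{-\epsilon}\|\varphi\|_{\rm BL}.
\]
If $x$ is Gaussian, the same bound holds for $\bigl|\E\varphi\bigl((x^\top Dx-\Tr D)/\sqrt{2p}\bigr)-w\bigr|$.
\end{lemma}

\begin{lemma}[Counting]\label{lem:count}
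Let $W$ be a symmetric kernel with $\|W-w\|_\square\le\eta$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $|W|,|w|\le1$, then $\bigl|\E\prod_{i<j\le\ell}W(x_i,x_j)-w^{\binom\ell2}\bigr|\le\ell^2\eta$.
\item If $W$, $w$ and a function $V$ take values in $[1,\Lambda]$, then
\[
\E\prod_{i\le\ell}V(x_i)\prod_{i<j\le\ell}W(x_i,x_j)\le(\E V(x))^\ell\,(w+\eta\Lambda^{2\ell})^{\binom\ell2}.
\]
\end{enumerate}
\end{lemma}

The error in (b) involves $\Lambda^{2\ell}$ although there are about $\ell^2/2$ factors. This is what lets us reach probabilities of order $e^{-C\ell^2}$.

\subsection{Reduction and proof of part (i)}

By invariance, we may assume $y_t=x_t$ for $t\le\ks$ and $y_t=Mx_t$ for $t>\ks$. Here $M=\Sigma_0^{-1/2}\Sigma_1^{1/2}$, so that $MM^\top=\Sigma$. For a given $\ell\le\log p$, we examine only the window of length $\ell$ at time $k=\ks+\ell$. Then $m=\ks$, the set $S_0$ consists of the post-change indices, and an alarm implies $\ds\le\ell$. Write $A_S=\hat\Sigma_S^{-1}$ and $A=A_{S_0}$.

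For a large constant $C$, let $\mathcal G_S$ be the event that $A_S$ exists and
\[
\|A_S\|\le C,\qquad|(1-c)\Tr A_S-p|+|(1-c)^3\Tr A_S^2-p|\le p^{1-\epsilon}.
\]
For Gaussian data, we also require $|(1-c)\Tr A_S-p|\le p^{1/4}$. The event $\mathcal G_S$ depends only on the observations outside $S$. We claim that
\begin{equation}\label{eq:good}
\Prob\bigl(\mathcal G_S\text{ holds for all }S\subset\intset k\text{ of size }\ell\bigr)\to1.
\end{equation}
Each complement contains at least $m-\ell$ pre-change indices. So Lemma \ref{lem:smin} and a union bound over at most $k^\ell$ sets give the norm bounds. The matrix $A_S-A$ has rank at most $2\ell$, so the traces of $A_S$ and $A_S^2$ then differ from those of $A$ and $A^2$ by $O(\ell)$. For $A$ itself, apply Lemma \ref{lem:trace} with $H=I$, noting that $\mathsf q(I)=p$, and Lemma \ref{lem:wishart} in the Gaussian case. This proves \eqref{eq:good}.

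Now assume (I), and let $\ell=\lfloor a/\delta\rfloor+1$. On $\mathcal G_{S_0}$ we have $\|M^\top AM\|_F^2\le C^2\Tr\Sigma^2\lesssim p$. Lemmas \ref{lem:quad} and \ref{lem:trace}(a) therefore give
\begin{equation}\label{eq:diag}
G_{tt}(S_0)\to\tau_1\quad\text{in probability},\qquad t\in S_0.
\end{equation}
Let $S$ be a uniform subset of size $\ell$. Call $t\in S$ atypical if $|G_{tt}(S)-1|>|\tau_1-1|/2$. Condition on $S$ and the observations outside it, and suppose that $\mathcal G_S$ holds. By Lemma \ref{lem:quad}, the indices in $S\setminus S_0$ are atypical independently, each with probability $O(p^{-\delta})$. Also,
\begin{equation}\label{eq:overlap}
\Prob(|S\cap S_0|=j)\le\binom\ell j(\ell/k)^j.
\end{equation}
Hence the probability that $\mathcal G_S$ holds and all indices of $S$ are atypical is $O(\sum_jp^{-j-\delta(\ell-j)})=O(p^{-\delta\ell})$. We have $B\lesssim p^a\log^2p$ and $\delta\ell>a$. So, with probability tending to one, each of $S_1,\ldots,S_B$ contains a typical index. By \eqref{eq:diag}, $U_1$ then raises an alarm if $\tau_1>1$, and $U_2$ does if $\tau_1<1$. Since $\Prob(\ds>0)\ge1-\alpha$, part (i) follows.

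\subsection{Tail bound for the random subsets}

From now on assume (II), and let $\ell\to\infty$ with $L\lesssim\ell^2\lesssim\log p$. We consider $\nu=3$ in general, and also $\nu=4$ for Gaussian data. Put
\[
N_3\deq\binom\ell2,\quad N_4\deq\binom{\ell+1}2,\quad s\deq\frac{r-1}{2r},\quad t_\nu\deq\frac1s\Bigl(\frac{N_\nu}2\log r+L+\sqrt\ell\Bigr).
\]
We claim that
\begin{equation}\label{eq:comp}
\Prob\Bigl(\max_{1\le b\le B}U_\nu(S_b)>t_\nu\Bigr)\to0.
\end{equation}

Again condition on a uniform set $S$ and the observations outside it, and suppose that $\mathcal G_S$ holds. Let $D=(1-c)^{3/2}A_S$, so that $v=p^{-1}\Tr D^2=1+O(p^{-\epsilon})$. For distinct $i,j\in S\setminus S_0$ we have $R_{ij}=x_i^\top Dx_j/\sqrt p$. In the Gaussian case, $R_{ii}=(x_i^\top Dx_i-\Tr D)/\sqrt{2p}+O(p^{-1/4})$.

The function $\varphi=e^{s\psi}$ takes values in $[1,\Lambda]$ with $\Lambda=e^{\sqrt\ell/2}$. Since $\ell^{3/2}=o(\log p)$, both $\Lambda^{2\ell}$ and $\|\varphi\|_{\rm BL}$ are $p^{o(1)}$. Moreover,
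\[
\E\varphi(\sqrt v\,\xi)\le(1-2sv)^{-1/2}=\sqrt r+O(p^{-\epsilon}).
\]
Apply Lemmas \ref{lem:cut} and \ref{lem:count}(b) to the indices in $S\setminus S_0$, with $V=1$ if $\nu=3$ and $V(x_i)=\varphi(R_{ii})$ if $\nu=4$. Each index in $S\cap S_0$ appears in at most $\ell$ terms of $U_\nu(S)$. So the conditional expectation of $e^{sU_\nu(S)}$ is at most
\[
\bigl(\sqrt r+p^{-\epsilon+o(1)}\bigr)^{N_\nu}\Lambda^{\ell|S\cap S_0|}.
\]
By \eqref{eq:overlap}, $\E\Lambda^{\ell|S\cap S_0|}\le(1+\ell\Lambda^\ell/k)^\ell\to1$. Markov's inequality now gives
\[
\Prob\bigl(U_\nu(S)>t_\nu,\ \mathcal G_S\bigr)\le(1+o(1))\,r^{N_\nu/2}e^{-st_\nu}=(1+o(1))\,e^{-L-\sqrt\ell}.
\]
Since $\log B\le L+O(\log\ell)$, a union bound and \eqref{eq:good} prove \eqref{eq:comp}.

\subsection{Proof of parts (ii) and (iii)}

It remains to compare $U_\nu(S_0)$ with $t_\nu$. Since $sr-\frac12\log r=K$,
\begin{equation}\label{eq:gap}
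s(N_\nu r-t_\nu)=N_\nu K-L-\sqrt\ell.
\end{equation}
Let $\Prob_\star$ and $\E_\star$ denote conditioning on the data and the random subsets up to time $\ks$. These determine the event $\{\ds>0\}$. For distinct $i,j\in S_0$ we have $R_{ij}=x_i^\top Dx_j/\sqrt p$, where now $D=(1-c)^{3/2}M^\top AM$. Note that $\mathsf q(\Sigma)=pr$. By Lemmas \ref{lem:trace}(c) and \ref{lem:smin}, with probability tending to one,
\begin{equation}\label{eq:v}
r-O(p^{-\epsilon})\le v\deq p^{-1}\Tr D^2\lesssim1,\qquad\|D\|\lesssim\|\Sigma\|.
\end{equation}
All estimates below are uniform on this event.

For (ii), we may assume $\omega_n\le\sqrt{\log p}$. Take $\ell=\lfloor(1+\eta)\ls+\omega_n\rfloor$. Then $N_3K\ge(1+\eta)^2L$ for large $n$, so \eqref{eq:gap} gives $t_3\le N_3(r-2\eta')$ for a constant $\eta'>0$. We have $\E_\star R_{ij}^2=v$, and two applications of Lemma \ref{lem:quad} give
\[
\E_\star|R_{ij}|^{2+2\delta}\lesssim\E_\star(x_i^\top D^2x_i/p)^{1+\delta}\lesssim1.
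\]
Hence $\E_\star(R_{ij}^2\wedge C')\ge r-\eta'$ for a large constant $C'$. Terms with disjoint index pairs are independent, so the average of $R_{ij}^2\wedge C'$ over $i<j$ has conditional variance $O(1/\ell)$. Thus $\Prob_\star(U_3(S_0)>t_3)\to1$. Together with \eqref{eq:comp}, this proves (ii).

For (iii), by monotonicity in $\ell$ and a subsequence argument, it suffices to treat $\ell=\ls+O(1)$. For fixed real $u$, apply Lemmas \ref{lem:cut} and \ref{lem:count}(a) with $\varphi=\exp(\mathrm iu\psi/\ell)$. The conditional characteristic function of $U_3(S_0)/\ell$ then differs by $o(1)$ from that of $\ell^{-1}\sum_{j\le N_3}\psi(\sqrt v\,\xi_j)$, where the $\xi_j$ are independent standard normal variables. With probability tending to one, no term of this sum is clipped. Hence $(U_3(S_0)-N_3v)/(v\ell)$ is asymptotically standard normal. By \eqref{eq:v}, for $0\le t=O(\ell^2)$,
\begin{equation}\label{eq:U3}
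\Prob_\star(U_3(S_0)>t)\ge\Phi\Bigl(\frac{N_3r-t}{r\ell}\Bigr)-o(1).
\end{equation}

For Gaussian data, write $R_{ii}=\mu+(x_i^\top Dx_i-\Tr D)/\sqrt{2p}$, where $\mu$ is fixed by the conditioning. The variable $|\mu+\sqrt v\xi|$ is stochastically larger than $|\sqrt v\xi|$. So Lemma \ref{lem:cut} with $\varphi=\psi(\mu+\cdot)$ gives $\E_\star\psi(R_{ii})\ge r-o(1)$. The $\psi(R_{ii})$ are conditionally i.i.d., with variance at most $\sqrt\ell$ times their mean. By Chebyshev's inequality,
\[
U_4(S_0)\ge U_3(S_0)+\ell r-o_{\Prob}(\ell).
\]
Combining this with \eqref{eq:gap} and \eqref{eq:U3}, we obtain for both values of $\nu$ that
\[
\Prob_\star(U_\nu(S_0)>t_\nu)\ge\Phi\Bigl(\frac{2(N_\nu K-L)}{(r-1)\ell}\Bigr)-o(1).
\]
Finally, $L=K(\ls)^2/2$ and $\ell=\ls+O(1)$ give
\begin{equation}\label{eq:arg}
\frac{2(N_\nu K-L)}{(r-1)\ell}=\frac{\ell\pm\frac12-\ls}{\sigma}+o(1),
\end{equation}
with the minus sign for $\nu=3$ and the plus sign for $\nu=4$. Integrating over $\{\ds>0\}$ and using \eqref{eq:comp} proves (iii). \qed

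\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We construct a prior on $(\Sigma_0,\Sigma_1)$ and approximate the likelihood ratio of the resulting mixtures. The choice of $\mathcal K$ and the final change of measure follow the standard argument of \citet{Lai}. As before, it suffices to treat $\ell=\ls+O(1)$. Then $\ell^2\asymp\log J\lesssim\log p$.

\subsection{The prior}

Let $\beta$ be a strictly lower triangular $p\times p$ matrix with independent rows. The free part of its $j$th row is $\beta_j\sim N(0,\lambda_jI_{j-1})$, where $\lambda_j\deq p^{2j}$. Put $T=(I-\beta)^{-1}$ and $y_t=\varsigma Tz_t$, where $z_t\sim N(0,I)$ before the change and $z_t\sim N(0,\Omega)$ after it. Then $\Sigma$ has the same spectrum as $\Omega$. The deterministic number $\varsigma>0$ is chosen so that $\|\Sigma_0\|\le1$ with probability at least $1-1/p$. Since it is known, we divide the data by it and omit it below.

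Let $\Q_0$ be the law of the whole sequence without a change, averaged over $\beta$. It does not depend on $\ks$. Define
\begin{equation}\label{eq:K}
\mathcal K\deq\bigl\{k\in\intset{n+J,n+2J}:\ \Q_0(k<\tilde k\le k+\log J)\le J^{-1}\log^2J\bigr\}.
\end{equation}
These probabilities sum over $k$ to at most $\log J$, so at most $J/\log J$ points are excluded. Fix $m=\ks\in\mathcal K$.

To define $\Omega$, put
\[
\pi_j\deq1-\frac{j-1}m,\qquad h\deq\Bigl\lfloor\frac{\kappa^4p}{4(\tau-1)}\Bigr\rfloor,\qquad
w_j\deq\sqrt{(\tau-1)ph}\;\frac{\pi_j^{-2}}{\sum_{i\le p}\pi_i^{-2}},\qquad\theta_j\deq w_j\pi_j.
\]
Since $\pi_j\in[\kappa,1]$, we have $w_j\le1/2$. A Riemann sum gives $\sum_{j\le p}\pi_j^{-2}=p/(1-c)+O(1)$, and so
\begin{equation}\label{eq:rho}
\rho\deq\frac1h\sum_j\theta_j^2=\frac{(\tau-1)p}{\sum_j\pi_j^{-2}}=r-1+O(1/p).
\end{equation}
The profile $w_j\propto\pi_j^{-2}$ is the one that minimizes $\rho$ for a given value of $\sum_jw_j$. Let $\mathsf D=\diag(w_j)$, let $\mathsf U$ be an independent $p\times h$ standard Gaussian matrix, and set
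\[
\Omega\deq I-\mathsf D+h^{-1}\mathsf D^{1/2}\mathsf U\mathsf U^\top\mathsf D^{1/2}.
\]
Let $\Q$ be the law of the first $m+\ell$ observations, averaged over $\beta$ and $\mathsf U$. We will prove that
\begin{equation}\label{eq:bayes}
\Q(m<\tilde k\le m+\ell)\le F_n(\ell)\,\Q(\tilde k>m)+o(1).
\end{equation}

We first check that \eqref{eq:bayes} implies (i). We have $\Omega\succeq I/2$. Also, $\|\Omega\|$ has bounded moments and is below a fixed constant with probability tending to one. Direct calculation gives $\E\Tr\Omega=p$ and
\[
\E\|\Omega-I\|_F^2=h^{-1}\Bigl\{\Bigl(\sum_jw_j\Bigr)^2+\sum_jw_j^2\Bigr\}=(\tau-1)p+O(1).
\]
Both $\Tr\Omega$ and $\|\Omega-I\|_F^2$ have variance $O(1)$, by the Gaussian Poincar\'e inequality. So there is $\chi=1+O_\Prob(1/p)$ such that $\Omega'=I+\chi\{\Omega-(p^{-1}\Tr\Omega)I\}$ satisfies $\Tr\Omega'=p$ and $\Tr\Omega'^2=\tau p$. Since $\|\Omega'-\Omega\|=O_\Prob(1/p)$, the Kullback--Leibler divergence between $\ell$ samples from $N(0,\Omega')$ and from $N(0,\Omega)$ is $O_\Prob(\ell/p)$.

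We may therefore replace $\Omega$ by $\Omega'$, and condition the prior on $\mathcal C(\tau,\Lambda_0)$, at a cost of $o(1)$ in \eqref{eq:bayes}. Some pair in the class then satisfies \eqref{eq:bayes} itself. Dividing by $\Prob(\tilde k>m)\ge1-\alpha$ gives (i).

\subsection{Reduction to independent innovations}

Write $Y=TZ$ for the $p\times m$ matrix of pre-change observations and $Y'=TZ'$ for the $p\times\ell$ matrix of post-change observations. A subscript $j$ denotes the $j$th row, written as a column vector. A subscript $<j$ denotes the submatrix of the preceding rows.

We can write $Z'=(I-\mathsf D)^{1/2}\mathsf E+h^{-1/2}\mathsf D^{1/2}\mathsf U\mathsf F$, with independent standard Gaussian matrices $\mathsf E$ and $\mathsf F$ of sizes $p\times\ell$ and $h\times\ell$. Given $\mathsf F$, the rows of $Z'$ are independent, and
\begin{equation}\label{eq:rows}
Z_j'\sim N(0,I_\ell+w_j\Theta),
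\end{equation}
where $\Theta=h^{-1}\mathsf F^\top\mathsf F-I_\ell$. Let $\Q_\Theta$ be the law of $(Y,Y')$ under \eqref{eq:rows} for a fixed $\Theta$. For $\Theta=0$ this agrees with $\Q_0$.

Give the symmetric $\ell\times\ell$ matrices the inner product $\langle P,Q\rangle=\frac12\Tr PQ$, with norm $|\cdot|$. This space has dimension $N=\binom{\ell+1}2$, and its standard Gaussian vector $\Xi$ is a GOE matrix. By Lemma \ref{lem:goe}, $\sqrt h\,\Theta$ is within $o(1)$ of $\Xi$ in total variation. Also, $\E\|\Xi\|_F^2\lesssim\log p$. So, up to $o(1)$ in total variation, $\Q$ is the mixture of the $\Q_\Theta$ over
\begin{equation}\label{eq:mix}
\Theta=\Xi/\sqrt h,\qquad\Xi\text{ conditioned on }\|\Xi\|_F\le\log p.
\end{equation}

Fix such a $\Theta$. The relation $Y=\beta Y+Z$ gives the regressions
\[
Y_j=Y_{<j}^\top\beta_j+Z_j,\qquad Y_j'=(Y'_{<j})^\top\beta_j+Z'_j.
\]
The joint density of $(\beta,Y,Y')$ factorizes over $j$, and $\beta_j$ appears only in the $j$th factor. Hence, given $Y$ and $Y'_{<j}$, the vector $\beta_j$ is normal with covariance $V_j=(Y_{<j}Y_{<j}^\top+\lambda_j^{-1}I)^{-1}$ and mean $\hat\beta_j=V_jY_{<j}Y_j$. Define
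\[
\Gamma_j\deq I_\ell+(Y'_{<j})^\top V_jY'_{<j},\qquad g_j\deq\Gamma_j^{-1/2}\bigl(Y'_j-(Y'_{<j})^\top\hat\beta_j\bigr),
\]
with $\Gamma_1=I_\ell$ and $g_1=Y_1'$. The map $(Y,Y')\mapsto(Y,g_1,\ldots,g_p)$ is a bijection that does not depend on $\Theta$. Under $\Q_\Theta$, given $Y,g_1,\ldots,g_{j-1}$,
\begin{equation}\label{eq:g}
g_j\sim N\bigl(0,\ I+w_j\Gamma_j^{-1/2}\Theta\Gamma_j^{-1/2}\bigr).
\end{equation}

We claim that, uniformly in $j$ and $\Theta$,
\begin{equation}\label{eq:Gamma}
\E_{\Q_\Theta}\bigl(1\wedge\|\Gamma_j-\pi_j^{-1}I\|\bigr)\lesssim p^{-1/2}\log p.
\end{equation}
Let $P_j$ be the leading $(j-1)\times(j-1)$ block of $I-\beta$, so that $Z_{<j}=P_jY_{<j}$ and $Z'_{<j}=P_jY'_{<j}$. Then
\[
\Gamma_j=I+(Z'_{<j})^\top H_jZ'_{<j},\qquad H_j\deq(Z_{<j}Z_{<j}^\top+\Delta_j)^{-1},\qquad\Delta_j\deq\lambda_j^{-1}P_jP_j^\top,
\]
and $\E\Tr\Delta_j\le p^2\lambda_{j-1}/\lambda_j=1$. Outside the exponentially unlikely event of Lemma \ref{lem:smin}, we have $\|H_j\|\lesssim1/m$ and
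\[
|\Tr H_j-\Tr(Z_{<j}Z_{<j}^\top)^{-1}|\lesssim m^{-2}\Tr\Delta_j.
\]
By Lemma \ref{lem:wishart}, $\Tr(Z_{<j}Z_{<j}^\top)^{-1}$ is within $O(1/m)$ of $\pi_j^{-1}-1$ in $L^2$. The matrix $Z'$ is independent of $H_j$. Given $H_j$, the matrix $(Z'_{<j})^\top H_jZ'_{<j}$ has mean $(\Tr H_j)I+O(\|\Theta\|)$. Each of its $\ell^2$ entries has variance $O(\|H_j\|_F^2)=O(1/p)$. This proves \eqref{eq:Gamma}.

Let $\tilde\Q_\Theta$ be the law under which $Y$ has its previous distribution, while the $g_j$ are independent of $Y$ and of each other, with $g_j\sim N(0,(I-\theta_j\Theta)^{-1})$. This covariance and the one in \eqref{eq:g} are both $I+o(1)$. Since $\Gamma_j\succeq I$ and $\pi_j^{-1}\ge1$, their difference has Frobenius norm at most a constant times
\[
\|\Theta\|_F\bigl(1\wedge\|\Gamma_j-\pi_j^{-1}I\|\bigr)+\|\Theta\|_F^2.
\]
The chain rule for the Kullback--Leibler divergence and \eqref{eq:Gamma} give
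\[
\mathrm{KL}(\Q_\Theta\,\|\,\tilde\Q_\Theta)\lesssim p\|\Theta\|_F^2\,p^{-1/2}\log p+p\|\Theta\|_F^4\lesssim p^{-1/2}\log^3p.
\]
By Pinsker's inequality, it suffices to prove \eqref{eq:bayes} for the mixture $\tilde\Q$ of the $\tilde\Q_\Theta$ over \eqref{eq:mix}.

\subsection{The likelihood ratio}

Under $\Q_0$, the $g_j$ are i.i.d.\ standard normal vectors, independent of $Y$. Put
\[
\mathsf G\deq(\rho h)^{-1/2}\sum_j\theta_j(g_jg_j^\top-I).
\]
Expanding the log-determinants, with a deterministic error $O(p\|\Theta\|_F^3)=o(1)$, gives
\[
\log\frac{\mathrm d\tilde\Q_\Theta}{\mathrm d\Q_0}=\frac12\sum_j\bigl\{\theta_jg_j^\top\Theta g_j+\log\det(I-\theta_j\Theta)\bigr\}
=\sqrt\rho\,\langle\Xi,\mathsf G\rangle-\frac\rho2|\Xi|^2+o(1).
\]
We integrate over $\Xi$ and extend the integral to the whole space. For large $n$, this yields
\begin{equation}\label{eq:LR}
\frac{\mathrm d\tilde\Q}{\mathrm d\Q_0}\le2e^{\mathcal L},\qquad\mathcal L\deq\frac{\rho}{2(1+\rho)}|\mathsf G|^2-\frac N2\log(1+\rho).
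\end{equation}

Under $\tilde\Q_\Theta$, $\mathsf G$ is a sum of $p$ independent vectors. Its mean is $\sqrt\rho\,\Xi+O(p^{-1/2}\log^2p)$, and its covariance operator is $I_N+O(p^{-1/2}\log p)$. The third absolute central moments of the summands add up to $O(\ell^3p^{-1/2})$. By Lemma \ref{lem:bentkus} and Pinsker's inequality, its law is within $o(1)$ of $N(\sqrt\rho\,\Xi,I_N)$, uniformly over balls. After averaging over $\Xi$, the law of $|\mathsf G|^2$ under $\tilde\Q$ is within $o(1)$ of $(1+\rho)\chi_N^2$ in Kolmogorov distance. By \eqref{eq:rho} and \eqref{eq:arg},
\[
\tilde\Q(\mathcal L>L-\sqrt\ell)=\Phi\Bigl(\frac{2(NK-L)}{(r-1)\ell}\Bigr)+o(1)=F_n(\ell)+o(1).
\]
The event $\{\tilde k>m\}$ depends only on $Y$ and the auxiliary randomization, so it is independent of $\mathcal L$ under $\tilde\Q$. Using \eqref{eq:LR},
\[
\tilde\Q(m<\tilde k\le m+\ell)\le\tilde\Q(\tilde k>m)\,\tilde\Q(\mathcal L>L-\sqrt\ell)+2e^{L-\sqrt\ell}\,\Q_0(m<\tilde k\le m+\ell).
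\]
By \eqref{eq:K}, the last term is $O(e^{-\sqrt\ell}\log^2J)=o(1)$. This proves \eqref{eq:bayes}, and hence (i).

If $\Sigma_0=I$ is known, repeat the proof with $T=I$, $\varsigma=1$ and $\pi_j=1$. Then $\Gamma_j=I$, $g_j=Y'_j$ and $\rho=\tau-1$.

\subsection{Invariant rules and proof of Corollary \ref{cor}}

For an invariant rule we may take $\Sigma_0=I$, and $\Prob(\tilde k>m)$ does not depend on $(\Sigma_0,\Sigma_1)$. The pre-change sample is orthogonally invariant in law. So $\Prob(m<\tilde k\le m+\ell\mid Y')$ is unchanged under $Y'\mapsto OY'$ for orthogonal $O$. It is therefore a function of $(Y')^\top Y'$, and this function does not depend on $\Sigma$. By Lemma \ref{lem:goe}, throughout $\mathcal C(\tau,p^{1/2-\kappa})$ the law of $(Y')^\top Y'$ is within $O(\ell^2p^{-\kappa})$ of that of $pI+\sqrt{\tau p}\,\Xi$ in total variation. The supremum in (ii) thus differs by $o(1)$ from the infimum in (i). This completes the proof of Theorem \ref{thm:lower}.

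For Corollary \ref{cor}, rescale so that $\|\Sigma_0\|\le1$, and take $\tilde k=\hat k$, $\tau=\tau_{2,n}$ and $J=\ks-n$. By \eqref{eq:spend}, $\ks$ belongs to the set \eqref{eq:K}. Now combine Theorems \ref{thm:delay}(iii) and \ref{thm:lower}(ii). \qed

\section{Proof of Lemma \ref{lem:trace}}\label{sec:trace}

By Lemma \ref{lem:smin}, adding $m^{-1}I$ to the sample covariance matrix changes $A$ by $O(1/m)$ in norm, outside an event of exponentially small probability. We may therefore let $A$ denote the regularized inverse. By Markov's inequality, it suffices to prove (a) and (b) in $L^1$.

Let $A_t$ be the regularized inverse with $x_t$ omitted. Then $A\preceq A_t\preceq mI$, and Lemma \ref{lem:smin} shows that all moments of $\|A_t\|$ are bounded. With $b_t\deq(1+x_t^\top A_tx_t/m)^{-1}$,
\begin{equation}\label{eq:SM}
Ax_t=b_tA_tx_t,\qquad A_t-A=\frac{b_t}mA_tx_tx_t^\top A_t,\qquad\Tr(A_t-A)\le\|A_t\|(1-b_t).
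\end{equation}
For any matrix $Q$, the definition of $A$ gives
\begin{equation}\label{eq:id}
\Tr Q=\frac1m\sum_tx_t^\top QAx_t+\frac1m\Tr QA.
\end{equation}

\emph{Fluctuations.} By Lemma \ref{lem:quad}, $\Tr(A_t-A)H$ has $L^{1+\delta}$ norm $O(m^{-1}\Tr H)$. The martingale decomposition in $x_1,\ldots,x_m$ and \eqref{eq:vbe} give
\begin{equation}\label{eq:conc}
\|\Tr AH-\E\Tr AH\|_{L^{1+\delta}}\lesssim m^{-\delta/(1+\delta)}\Tr H.
\end{equation}
If $\|H\|\le1$, then $|\Tr(A_tH)^2-\Tr(AH)^2|\le2\|A_t\|^2(1-b_t)$. Since $(1-b_t)^2\le x_t^\top A_tx_t/m$, the same decomposition gives $\var\Tr(AH)^2\lesssim p$. It remains to compute the means.

\emph{Proof of (a).} Taking $Q=I$ in \eqref{eq:id} gives $\E b_t=1-c+O(1/m)$. By Lemma \ref{lem:quad}, \eqref{eq:SM} and \eqref{eq:conc}, $x_t^\top A_tx_t/m$ is within $O(p^{-\epsilon})$ of a constant in $L^1$. So $\E|b_t-(1-c)|\lesssim p^{-\epsilon}$. As $b_t$ is bounded, every fixed $L^q$ norm of $b_t-(1-c)$ is polynomially small.

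Now take $Q=H$. Since $\|x_t^\top HA_tx_t\|_{L^{1+\delta}}\lesssim\Tr H$, H\"older's inequality gives
\[
\Tr H=\E b_tx_t^\top HA_tx_t+O(m^{-1}\Tr H)=(1-c)\E\Tr AH+O(p^{-\epsilon}\Tr H).
\]
With \eqref{eq:conc}, this proves (a), even in $L^{1+\delta}$.

\emph{Proof of (b).} By homogeneity, let $\|H\|\le1$. Suppose that $Q$ is a function of the vectors other than $x_t$ and that $\|Q\|$ has bounded moments. Then Lemma \ref{lem:quad} and H\"older's inequality give
\begin{equation}\label{eq:bq}
\|b_tx_t^\top Qx_t-(1-c)\Tr Q\|_{L^{1+\delta/2}}\lesssim p^{1-\epsilon}.
\end{equation}
For $H_1\in\{I,H\}$, put $\phi(H_1)=\E\Tr(H_1AHA)$. By \eqref{eq:SM},
\[
x_t^\top H_1AHAx_t=b_tx_t^\top H_1A_tHA_tx_t-(b_tx_t^\top H_1A_tx_t)\,\zeta_t,\qquad\zeta_t\deq\frac{b_t}mx_t^\top A_tHA_tx_t.
\]
Here $0\le\zeta_t\le\|A_t\|$, so $\zeta_t$ has bounded moments. By \eqref{eq:bq} and (a), the factor multiplying $\zeta_t$ is within $O(p^{1-\epsilon})$ of $\Tr H_1$ in $L^{1+\delta/2}$. Replacing $A_t$ by $A$ in any of the expected traces costs $O(1)$. So \eqref{eq:bq} also gives $\E\zeta_t=(1-c)\phi(I)/m+O(p^{-\epsilon})$.

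Take expectations in \eqref{eq:id} with $Q=H_1AH$, and use (a) on the left side. We obtain
\[
\frac{\Tr H_1H}{1-c}=(1-c)\Bigl\{\phi(H_1)-\frac{\Tr H_1}m\phi(I)\Bigr\}+O(p^{1-\epsilon}).
\]
The choice $H_1=I$ gives $(1-c)^3\phi(I)=\Tr H+O(p^{1-\epsilon})$. The choice $H_1=H$ then gives $(1-c)^3\phi(H)=\mathsf q(H)+O(p^{1-\epsilon})$.

\emph{Proof of (c).} With $\epsilon$ as in (a) and (b), write $H=H'+H''$, where $H''$ is the spectral part of $H$ with eigenvalues above $p^{\epsilon/3}$. Then $\Tr H''\lesssim p^{1-\epsilon/3}$. Positivity and the Cauchy--Schwarz inequality give
\[
\Tr(AH)^2\ge\Tr(AH')^2+\Tr(AH'')^2\ge\Tr(AH')^2+\frac{(\Tr AH''^2)^2}{\Tr H''^2},
\]
where the last term is omitted if $H''=0$. Apply (b) to $H'$ and (a) to $H''^2$. Then $(1-c)^3\Tr(AH)^2$ is at least
\[
\mathsf q(H')+(1-c)\Tr H''^2-O(p^{1-\epsilon/3})=\mathsf q(H)-O(p^{1-\epsilon/3}).
\]
This proves (c). \qed

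\section{Proofs of Lemmas \ref{lem:cut} and \ref{lem:count}}\label{sec:count}

\subsection{Proof of Lemma \ref{lem:cut}}

We use Lindeberg's bound in the following form. Let $X_j$ be independent centered vectors in $\mathbb R$ or $\mathbb R^2$, and put $\varrho=\sum_j\E|X_j|^{2+\delta}$. Let $X^g$ be the centered normal vector with the covariance of $\sum_jX_j$. Then
\begin{equation}\label{eq:lind}
\Bigl|\E\Psi\Bigl(\sum_jX_j\Bigr)-\E\Psi(X^g)\Bigr|\lesssim\varrho^{1/3}\|\Psi\|_{\rm BL}.
\end{equation}
Indeed, if $\|\Psi\|_{\rm BL}=1$, mollifying $\Psi$ at scale $u\le1$ costs $O(u)$, and replacing the summands one at a time then costs $O(u^{-2}\varrho)$.

Assume $\|\varphi\|_{\rm BL}=1$, and let $\Psi(s,t)=(\varphi(s)-w)\overline{(\varphi(t)-w)}$. Let $x''$ be a further independent copy of $x$. The Cauchy--Schwarz inequality in the variable $x$ gives
\[
\|W-w\|_\square^2\le\E_{x',x''}\Bigl|\E_x\Psi\Bigl(\frac{x^\top Dx'}{\sqrt p},\frac{x^\top Dx''}{\sqrt p}\Bigr)\Bigr|.
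\]
Given $x'$ and $x''$, the argument of $\Psi$ is a linear combination of the entries of $x$, with coefficients $u_j=p^{-1/2}((Dx')_j,(Dx'')_j)^\top$. Its covariance is $\Gamma=\sum_ju_ju_j^\top$. By Lemma \ref{lem:quad},
\[
\E\sum_j|u_j|^{2+\delta}\lesssim\sum_j\bigl((D^2)_{jj}/p\bigr)^{1+\delta/2}\lesssim p^{-\kappa\delta},\qquad\E|\Gamma_{11}-v|^{1+\delta}\lesssim p^{-2\kappa\delta}.
\]
The same holds for $\Gamma_{22}$, and $\E\Gamma_{12}^2=p^{-2}\Tr D^4\lesssim p^{-2\kappa}$. We also have $\|\Gamma^{1/2}-\sqrt vI\|\le\|\Gamma-vI\|^{1/2}$. By \eqref{eq:lind}, the inner expectation is therefore within $O(p^{-\epsilon})$ in $L^1$ of $\E\Psi(\sqrt v\xi_1,\sqrt v\xi_2)=0$. This proves the first claim.

For Gaussian $x$, diagonalize $D$, with eigenvalues $d_j$. Apply \eqref{eq:lind} to $X_j=d_j(\xi_j^2-1)/\sqrt{2p}$, for which $\varrho\lesssim p^{-\kappa\delta}$. \qed

\subsection{Proof of Lemma \ref{lem:count}}

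For a graph $\mathcal H$ on $\intset\ell$, put $\mathcal Z(\mathcal H)=\E\prod_iV(x_i)\prod_{\{i,j\}\in\mathcal H}W(x_i,x_j)$, with $V=1$ in part (a). For an edge $e=\{i,j\}$ of $\mathcal H$,
\[
\mathcal Z(\mathcal H)-w\mathcal Z(\mathcal H-e)=\E\bigl[(W(x_i,x_j)-w)\,f\,g\,\mathcal R\bigr].
\]
Here $f$ is the product of the remaining factors that contain $x_i$, $g$ is the product of those that contain $x_j$, and $\mathcal R$ contains neither. Condition on all vectors except $x_i$ and $x_j$.

In (a), the right side is at most $\eta$ in modulus. In (b), $f$ and $g$ take values in $[1,\Lambda^\ell]$, so the right side is at most
\[
\eta\Lambda^{2\ell}\E\mathcal R\le\eta\Lambda^{2\ell}\E(fg\mathcal R)=\eta\Lambda^{2\ell}\mathcal Z(\mathcal H-e).
\]
Removing the edges of the complete graph one at a time proves both claims. \qed

\appendix
\section{Auxiliary lemmas}

For martingale differences $X_j$ and $\delta\in(0,1]$, the inequality of \citet{vBE} states that
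\begin{equation}\label{eq:vbe}
\E\Bigl|\sum_jX_j\Bigr|^{1+\delta}\le2\sum_j\E|X_j|^{1+\delta}.
\end{equation}

\begin{lemma}[Quadratic forms]\label{lem:quad}
Under Assumption \ref{A}, a deterministic real $p\times p$ matrix $H$ with singular values $s_j$ satisfies
\[
\E|x^\top Hx-\Tr H|^{1+\delta}\lesssim\sum_js_j^{1+\delta}\le\min\Bigl\{p+\|H\|_F^2,\ \|H\|^\delta\sum_js_j\Bigr\}.
\]
In particular, $\|x^\top Hx\|_{L^{1+\delta}}\lesssim\sum_js_j$, and $\E|u^\top x|^{2+2\delta}\lesssim|u|^{2+2\delta}$ for every vector $u$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:vbe} to the diagonal part, and bound the second moment of the off-diagonal part by $2\|H\|_F^2$. Both $\sum_j|H_{jj}|^{1+\delta}$ and $\|H\|_F^{1+\delta}$ are at most $\sum_js_j^{1+\delta}$.
\end{proof}

\begin{lemma}[Special case of Theorem 1 in \citet{Tikh}]\label{lem:smin}
Let the entries of the $x_t$ be i.i.d.\ with a fixed nondegenerate law, and let $\kappa'\in(0,1)$. There is $u>0$ such that, for all large $m$ and all $p\le(1-\kappa')m$,
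\[
\Prob\Bigl(\lambda_{\min}\Bigl(\sum_{t\le m}x_tx_t^\top\Bigr)\le um\Bigr)\le e^{-um}.
\]
\end{lemma}

\begin{lemma}[Inverse Wishart moments, \citet{vR}]\label{lem:wishart}
If $Z$ is a $d\times m$ standard Gaussian matrix and $m>d+3$, then
\[
\E\Tr(ZZ^\top)^{-1}=\frac d{m-d-1},\qquad\var\Tr(ZZ^\top)^{-1}=\frac{2d(m-1)}{(m-d)(m-d-1)^2(m-d-3)}.
\]
\end{lemma}

\begin{lemma}[\citet{Bentkus}]\label{lem:bentkus}
Let $X_j$ be independent centered vectors in $\mathbb R^N$ whose sum has an invertible covariance matrix $\Gamma$. On every convex set, the law of $\sum_jX_j$ differs from $N(0,\Gamma)$ by at most $CN^{1/4}\sum_j\E|\Gamma^{-1/2}X_j|^3$, where $C$ is an absolute constant.
\end{lemma}

The last lemma is a crude anisotropic version of the Wishart--GOE approximation of \citet{JL} and \citet{BDER}; see also \citet{EM}. We include a proof because we need the diagonal entries.

\begin{lemma}\label{lem:goe}
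Let $X$ be a $d\times\ell$ standard Gaussian matrix, and let $H\succeq0$ be nonzero. Let $\Xi$ be a symmetric $\ell\times\ell$ matrix with independent entries on and above the diagonal, distributed as $N(0,2)$ and $N(0,1)$ respectively. The total variation distance between $\{X^\top HX-(\Tr H)I\}/\|H\|_F$ and $\Xi$ is $O(\ell^2\vartheta)$, where $\vartheta=\|H\|/\|H\|_F$.
\end{lemma}

\begin{proof}
Normalize $\|H\|_F=1$, and reveal the columns $x_j$ of $X$ in turn. Let $V=H(x_1,\ldots,x_{j-1})$. Given the earlier columns, the new off-diagonal entries form the vector $V^\top x_j\sim N(0,V^\top V)$. Its expected distance from $N(0,I)$ is $O(\E\|V^\top V-I\|_F)=O(\ell\vartheta)$.

Let $P$ be the projection onto the range of $V$, and condition also on $u=Px_j$. The new diagonal entry is
\[
f(z)=(u+P^\perp z)^\top H(u+P^\perp z)-\Tr H,
\]
where $z$ is standard normal and $P^\perp=I-P$. It has mean $O((\ell+|u|^2)\vartheta)$ and variance $2+O((\ell+|u|^2)\vartheta^2)$. Also, $\|\nabla^2f\|\le2\vartheta$ and $(\E|\nabla f|^4)^{1/4}\lesssim1+|u|\vartheta$. By Theorem 2.2 of \citet{Chatterjee}, the total variation distance from $f(z)$ to the normal law with the same mean and variance is at most
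\[
2\sqrt5\,(\E|\nabla f|^4)^{1/4}(\E\|\nabla^2f\|^4)^{1/4}/\var f.
\]
So the distance to $N(0,2)$ is $O((\ell+|u|^2)\vartheta)$; this bound is trivial unless its right side is small. Since $\E|u|^2\le\ell$, summing over $j$ completes the proof.
\end{proof}

\end{document}
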